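# EXACT RESULTS FOR DENSE GRANULAR FLOW: DYNAMIC ARCHES, SPIN ORDER AND ARREST

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of rough, inelastic hard spheres falling between two vertical walls. Simulations have suggested that such a chain can amplify a fluctuation into a "dynamic arch", which orders its spins and leaves a crack below it. We prove this for shallow, tight chains, directly from the binary collision rule. The proof covers any number $n\ge3$ of spheres, unequal masses and radii, two and three dimensions, and every order of the collisions. We give a criterion for the unstable shapes, and compute the final velocities and the impulse on the walls. To leading order these depend neither on the size of the fluctuation nor on the coefficients of friction and restitution. A chain with even $n$ keeps at least $5/7$ of its momentum. For every odd $n$, and any positive friction, there is a shape that stops completely.

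PACS: 45.70.-n, 46.55.+d

## I. INTRODUCTION

A pile of beads falling through a container with rough walls breaks into pieces [1]. Luding, Duran, Clément and Rajchenbach [2] followed one such event in a two-dimensional event driven simulation. A fluctuation made a particle stick on a wall, a region of high pressure spread across the container, and a crack opened under this dynamic arch. Along the lines of high pressure the spins alternated in sign and decreased in size. The authors left polydisperse and three-dimensional systems open. The feedback between pressure and wall friction was described further, again from simulations, in Ref. [3].

Theories exist for parts of this picture. Alternating rotation has been studied in rows of cylinders [4] and in bearings, whose loops must be even [5]. For frustrated bearings of disks, the least dissipation is given by a minimum cut [6]. In these works the load is applied from outside. Static criteria are known for three-particle arches in a pipe [7], and the floppy modes of longer arches have been counted [8].

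Pressure that generates itself through sliding friction is known in contact mechanics from Painlevé's paradox [9]. Growing sequences of impacts [10] and "impact without collision" [11] have been analyzed for one contact, and there are partial results for two [12]. An arch has $n+1$ contacts, which collide in an unknown order. To our knowledge, neither its formation nor its final state has been derived from the collision rule.

Here we derive both, without a statistical closure or a prescribed pressure. We borrow the use of the normal impulse as a clock from impact theory [13], and the comparison argument of Lemma 2 from incremental subgradient methods [14].

Section II defines the model. Section III states the main result and then has three parts. Subsection A treats the passage from slip to stick, subsection B the growth of pressure, and subsection C the unstable shapes and their spin order. Section IV concludes.

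## II. THE COLLISION MODEL

Spheres $i=1,\dots,n$ are ordered from left to right between plane walls at $x=0$ and $x=L$. They have masses $m_i$, radii $r_i$ and moments of inertia $qm_ir_i^2$, with $q=2/5$. They move in a vertical plane or in space. Gravity $g\ge0$ acts along $\hat z$, which points down. "Transverse" means perpendicular to $\hat x$.

The walls are bodies $0$ and $n+1$, at rest and of infinite mass. Contact $j=0,\dots,n$ joins bodies $j$ and $j+1$ and has reduced mass $m_j^*$. We write $[f]_j=f_{j+1}-f_j$, and reserve $\Delta$ for the change in a collision.

Let $\hat n$ be the normal from $j$ to $j+1$. The relative velocity of the contact points is $v_c=[v]_j-(r_j\omega_j+r_{j+1}\omega_{j+1})\times\hat n$, with tangential part $s$. Body $j+1$ receives the impulse $P\hat n+J$, and body $j$ its opposite, where

$$P=-(1+\epsilon)m_j^*\,v_c\cdot\hat n,\qquad J=-\min\Big\{\mu_jP,\ \tfrac27(1+\beta_0)m_j^*|s|\Big\}\frac{s}{|s|}.\tag{1}$$

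This is the rule of Refs. [2,15]. Here $\mu_j=\mu_w>0$ at the walls and $\mu_j=\mu>0$ elsewhere. The coefficients $0\le\epsilon<1$ and $-1<\beta_0\le1$ may also take other values $\epsilon_w,\beta_{0w}$ in these ranges at the walls. No collision increases the kinetic energy.

Let $y_i$ be the transverse position of sphere $i$. For $0<j<n$ define the slope and the horizontal gap by

$$\theta_j=[y]_j/d_j,\qquad \ell_j=[x]_j-d_j,\qquad d_j=\big((r_j+r_{j+1})^2-|[y]_j|^2\big)^{1/2}.$$

At the walls, $\theta_0=\theta_n=0$ and $\ell_0,\ell_n$ are the ordinary gaps. On contact, $\hat n$ is parallel to $\hat x+\theta_j$. Write $v_i=X_i\hat x+w_i$ with $w_i$ transverse, and let $\Gamma=\sum_j\ell_j\ge0$ be the total gap. Then

$$\dot\ell_j=[X]_j+b_j,\qquad b_j=\theta_j\cdot[w]_j,\qquad \dot\Gamma=\sum_jb_j.\tag{2}$$

Collisions are executed one at a time, simultaneous ones in any order. After an inelastic collapse [16] we restart from the limiting positions and velocities. These limits exist when the total impulse is finite, which we shall prove.

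This prescription defines the motion. The gaps are convex in time during flight, so a flight of positive duration is possible whenever no touching pair approaches. Each step thus advances either the time or the total impulse, and the steps form a countable well-ordered sequence. All sums over collisions below converge absolutely, so they may be telescoped and summed by parts.

## III. RESULTS

We take the total mass, the largest diameter and the initial speed of fall as units. A state $v$ lists all linear and angular velocities, with norm

$$\|v\|^2=\sum_im_i\big(|v_i|^2+qr_i^2|\omega_i|^2\big).$$

It has three orthogonal parts: the horizontal velocities $X$, the spins about $\hat x$, and the transverse state $Y=(w_i,\Omega_i)$, where $\Omega_i=r_i\omega_i\times\hat x$. Uniform fall at unit speed without spin is denoted by $U$.

In a straight chain the slips are

$$\sigma_j(Y)=(w_{j+1}-\Omega_{j+1})-(w_j+\Omega_j).$$

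They are linearly independent, since each variable $w_i\pm\Omega_i$ occurs in only one of them. We call $Y$ *rolling* if all $\sigma_j$ vanish. Let $R$ be the orthogonal projection of $U$ on the rolling states.

A straight chain under an imposed horizontal impulse $\tau$ would follow

$$\varphi'(\tau)\in-\partial\Phi(\varphi),\qquad\varphi(0)=U,\qquad\Phi=\sum_j\mu_j|\sigma_j|.\tag{3}$$

The gradient flow of a finite convex function has a unique Lipschitz solution, with a right derivative everywhere [17]. Here $\varphi-U$ stays orthogonal to the rolling states, and

$$\tfrac12\tfrac{d}{d\tau}\|\varphi-R\|^2=-\Phi(\varphi)\le-c\|\varphi-R\|.$$

So $\varphi$ reaches $R$ at finite $\tau$.

We consider slopes $\theta_j\approx a\vartheta_j$, with a fixed *shape* $\vartheta$ and a small amplitude $a$. Put

$$A(Y)=\sum_j\vartheta_j\cdot[w]_j.$$

The shape is *closing* if $A(\varphi(\tau))\le-c\min(\tau,1)$ for some $c>0$ and all $\tau\ge0$. It is *opening* if $A(\varphi'(0^+))>0$. Subsection C gives explicit forms of these conditions.

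Let $\alpha$ be the rolling state with $\langle\alpha,Z\rangle=A(Z)$ for all rolling $Z$. A closing shape has $A(R)<0$, hence $\alpha\ne0$, and we define

$$h_*=-A(R)/\|\alpha\|^2>0,\qquad F=R+h_*\alpha.\tag{4}$$

Thus $F$ is the projection of $U$ on the rolling states with $A=0$. It contains no coefficient of friction or restitution.

Given a tolerance $\eta$, we take $0<a,\delta\le\eta$ and initial data with

$$\begin{gathered}v(0)=U+\delta\xi,\quad\|\xi\|=1,\qquad|\theta_j/a-\vartheta_j|\le\eta,\\ \Gamma_0\le\eta^3a^2,\qquad g\Gamma_0\le\eta^2a\delta,\qquad ga\le1,\end{gathered}\tag{5}$$

where $\Gamma_0=\Gamma(0)$. The last two conditions keep the speed of fall nearly constant during the event. We consider two classes of fluctuations:

- **(T1)** $\xi$ is within $\kappa$ of the unit vector along $\varphi'(0^+)$.
- **(T2)** The horizontal part of $\xi$ has norm at least $K\nu$, where $\nu=1-\min(\epsilon,\epsilon_w)$.

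Class (T1) contains an open set for every restitution. For nearly elastic spheres, (T2) contains all but a fraction $O(\nu^n)$ of the directions $\xi$.

**Theorem 1.** *Fix the spheres, the collision coefficients and the shape. There are positive constants $\eta_0,c,C,\kappa,K$, the last two independent of $\epsilon$ and $\epsilon_w$, such that the following holds for $\eta\le\eta_0$, all data (5) and every order of collisions.*

*(a) Let the shape be closing, and let $\xi$ satisfy (T1) or (T2). Then there is a time $t_*\le C\Gamma_0/(a\delta)$ such that*

$$\|v(t)-F\|\le C\eta\qquad\text{for }t_*<t\le t_*+c\eta a.$$

*During this interval, the normal impulse accumulated by each wall is $(h_*+O(\eta))/a$. On its way to $F$ the state passes within $C\eta$ of $R$.*

*(b) Let the shape be opening and $\delta\le\eta a$. Then, for every $\xi$, we have $\|v-(1+gt)U\|\le C\delta/\sqrt a$ as long as*

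$$gt\le\eta,\qquad|\theta_j/a-\vartheta_j|\le2\eta.\tag{6}$$

In case (b) the response vanishes with the fluctuation. In case (a) it is of order one, however small the fluctuation is.

Throughout subsections A and B we work on an initial part of the motion on which (6) holds. We check at the end that in case (a) this part includes the whole event. The constants $c,C$ may change from line to line, but never depend on $\eta,a,\delta$ or the order of collisions.

### A. From Slip to Stick

The deviation $u=v-(1+gt)U$ is constant during flight, and $\|u\|\le C$ by the energy bound. From now on $Y$ is the transverse part of $U+u$.

Write the impulse of a collision as $p(\hat x+\theta_j)+T$, with $T$ transverse. Since $J\perp\hat n$ and $|J|\le\mu_jP$,

$$p=P(1+O(a))>0,\qquad T=J+O(ap).$$

Let $H_j$ be the sum of the impulses $p$ at contact $j$, and $H$ the mean of the $H_j$. Momentum balance reads

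$$m_i\big(X_i-X_i(0)\big)=H_{i-1}-H_i.\tag{7}$$

**Lemma 1.** *We have $\|u\|\le C(\delta+H)$. Each of $\|X\|$, $p$ and $|H_j-H|$ is bounded*

*(i) by $C\big(\|X(0)\|+\sqrt a\,(\delta+H)\big)$, and*

*(ii) by $C\eta$.*

*Only the constant in (ii) depends on $\epsilon,\epsilon_w$.*

*Proof.* The first claim follows from $\|\Delta u\|\le Cp$. By (1) and (2),

$$p=-\lambda m_j^*([X]_j+b_j),\qquad\lambda=(1+\epsilon)(1+O(a)).$$

For small $\eta_0$, $\lambda$ stays below $2$ by a fixed amount. The energy $E=\frac12\|X\|^2$ changes by

$$\Delta E=-\Big(\frac1\lambda-\frac12\Big)\frac{p^2}{m_j^*}-p\,b_j\le-p\,b_j.\tag{8}$$

As $|b_j|\le Ca\|u\|$, we get $E\le E(0)+Ca(\delta+H)H$. Together with (7) and the formula for $p$, this gives (i).

For (ii), let $b=Ca$ bound all $|b_j|$. Divide the motion into rounds, each ending as soon as all contacts have collided in it. Let $E_s$, $E_e$ and $E_{\max}$ be the initial value, final value and supremum of $E$ in a round.

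Before the last collision of the round, some contact has received no impulse. The balance (7) therefore gives $\sum p\le C(\sqrt{E_{\max}}+b)$. Since $E_{\max}\le E_s+b\sum p$, it follows that

$$\sqrt{E_{\max}}\le\sqrt{E_s}+Cb.$$

This also holds in an unfinished round.

Just after a collision at $j$ we have $[X]_j\le Cp+b$. Collisions at other contacts can only lower $[X]_j$, because their impulses are repulsive. At the end of a round, therefore, $[X]_j\le C\sup p+b$ for every $j$. Since $\sum_j[X]_j=0$, these upper bounds imply lower bounds of the same order. Hence $E_e\le C(b^2+\sum p^2)$.

Equation (8) also gives $c\sum p^2\le E_s-E_e+b\sum p$. Combining the estimates,

$$(1+c)E_e\le E_s+Cb\sqrt{E_s}+Cb^2.$$

For a large constant $C'$, the bound $\sqrt{E_s}\le\max(\sqrt{E(0)},C'b)$ thus passes from each round to the next, and to limits of rounds. This gives $\|X\|\le C(\delta+a)$, and (ii) follows. ∎

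The contacts therefore carry nearly equal loads, delivered in small impulses. We now compare $Y$ with the flow (3).

For any transverse state $Z$, the product $\langle Z,\Delta Y\rangle$ equals the impulse times the relative contact velocity in the state $Z$. Since $|\hat x+\theta_j|=1+O(a^2)$,

$$\langle Z,\Delta Y\rangle=\sigma_j(Z)\cdot T+p\,\theta_j\cdot[w]_j(Z)+O(a^2p\|Z\|).\tag{9}$$

Put $D=Y-Z$ and $\psi_j=\mu_j(|\sigma_j(Y)|-|\sigma_j(Z)|)$. We claim that

$$\langle D,\Delta Y\rangle\le-p\,\psi_j+Cp\,(p+\eta\|u\|+\eta\|D\|).\tag{10}$$

Both branches of (1) satisfy $|J||s|\ge\mu_jP|s|-CP^2$, as completing the square shows. So, for every vector $\zeta$,

$$J\cdot(s-\zeta)\le-\mu_jP(|s|-|\zeta|)+CP^2.$$

Take $\zeta=\sigma_j(Z)$ and apply (9) to $D$. This gives (10) whenever $|s-\sigma_j(Y)|\le C\eta\|u\|$, which always holds between two spheres.

At a wall, $|s-\sigma_j(Y)|=gt\le\eta$. This suffices unless $\|u\|$ is below a small constant. In that case the slip is near $1$ and the contact slides. Then $J=-\mu_jP\sigma_j(Y)/|\sigma_j(Y)|+O(\eta P)$, which again gives (10).

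**Lemma 2.** *Let $Z=\varphi(\tau_0+H)$ with $0\le\tau_0\le C\delta$. With $C$ independent of $\epsilon,\epsilon_w$,*

$$\|D\|^2\le\|D(0)\|^2+C\|X(0)\|(\delta+H)+C\sqrt\eta\,(\delta+H)^2.\tag{11}$$

*Proof.* In a collision $\Delta H=p/(n+1)$. Convexity of $\Phi$ gives $-\langle D,\Delta Z\rangle\le\Delta H\sum_k\psi_k+Cp^2$. Also $\|u\|+\|D\|\le C(\delta+H)$. Adding (10),

$$\tfrac12\Delta\|D\|^2\le\sum_k\psi_k\,\Delta(H-H_k)+Cp\,\big(p+\eta(\delta+H)\big).$$

The size and the total variation of each $\psi_k$ are at most $C(\delta+H)$. Summation by parts bounds the total of the first term by $C(\delta+H)\sup|H-H_k|$. Lemma 1(i) now gives (11). ∎

**Lemma 3.** *If $\alpha\neq0$, then $H\le C/a$. There is a constant $H_s$ such that*

$$v=R+aH\alpha+O(\eta)\qquad\text{whenever }H\ge H_s.\tag{12}$$

*Proof.* Sum (9) for a rolling state $Z$ of unit norm. By (6) and Lemma 1(ii),

$$\langle Z,Y-U\rangle=aH\,A(Z)+O(\eta)+O(\eta aH).$$

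The choice $Z=\alpha/\|\alpha\|$ and the bound $\|Y\|\le C$ give $aH\le C$. In particular, the velocities converge at every collapse. It also follows that the rolling component of $Y$ is $R+aH\alpha+O(\eta)$.

Next let $S$ be the distance of $Y$ from the rolling states, so that $\Phi(Y)\ge cS$. Divide the motion into windows in which $H$ grows by an amount $l\in[C_1\eta,2C_1\eta]$. For large $C_1$ this is possible by Lemma 1(ii), and each $H_j$ grows by at least $l/2$ per window. Within a window $Y$ varies by $O(\eta)$.

Apply (10) with $Z$ fixed at the rolling component of $Y$ at the start of the window. Summing over the window gives

$$S_{\rm end}^2\le S_{\rm start}^2-l\,(cS_{\rm start}-C\eta).$$

While $S$ exceeds a large multiple of $\eta$, it thus falls by at least $cl$ per window. It never rises by more than $O(\eta)$ within one. Hence $S=O(\eta)$ for all $H$ above a constant $H_s$.

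It remains to bound the spins about $\hat x$. By (9), $aH\le C$ and the independence of the $\sigma_j$, the sum $\sum T$ at each contact is bounded. The axial angular impulse of a collision is proportional to $\theta_j\times T/|\hat x+\theta_j|$. Its sum is $a\vartheta_j\times\sum T+O(\eta aH)=O(\eta)$. Finally, $\|X\|$ and $gt$ are $O(\eta)$. ∎

### B. Growth of Pressure and Loss of Kinetic Energy

We now prove Theorem 1. For a closing shape, we show that the total gap keeps shrinking until $aH$ is close to $h_*$. Since the gap cannot become negative, the collisions must supply this impulse.

*Runaway.* By (2) and (6), with $Z$ as in Lemma 2,

$$\dot\Gamma/a=A(Z)+O(\|D\|+\eta\|u\|).$$

Under (T1), choose $\tau_0=\delta/\|\varphi'(0^+)\|$. For small $\eta_0$ we have $\|D(0)\|\le2\kappa\delta$ and $\|X(0)\|\le\kappa\delta$. Then (11) gives $\|D\|\le C(\sqrt\kappa+\eta^{1/4})(\delta+H)$.

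For arbitrary $\xi$, choose $\tau_0=0$. Then (11) gives, for any $K_0\ge1$,

$$\|D\|\le C(K_0^{-1/2}+\eta^{1/4})H\qquad\text{if }H\ge K_0\delta.\tag{13}$$

Fix $\kappa$ small and $K_0$ large, so that the negative term $A(Z)$ dominates for $H\le1$. These choices do not involve the restitution. For $1\le H\le H_s$ it also dominates, because (11) gives $\|D\|=O(\eta^{1/4})$. Therefore

$$\dot\Gamma\le-ca(\delta+H)\qquad\text{for }H\le H_s.\tag{14}$$

This holds from the start under (T1), and from $H=K_0\delta$ on for any $\xi$.

*Reaching the threshold under (T2).* While $H\le K_0\delta$, Lemma 1(i) gives $\|u\|\le C\delta$ and $p\le C(\|X(0)\|+\sqrt a\,\delta)$. The equality in (8) gives

$$E\ge E(0)-C(\nu+a)\big(\|X(0)\|+\sqrt a\,\delta\big)\delta-Ca\delta^2,$$

with $C$ independent of the restitution. Since $\|X(0)\|\ge K\nu\delta$, we obtain $E\ge E(0)/2$ by taking $K$ large and then $\eta_0$ small.

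Consider the virial $W=\sum_im_iX_i(\ell_0+\dots+\ell_{i-1})$. It satisfies $|W|\le C\delta\Gamma$ and jumps by at most $p\Gamma$ in a collision. In flight, $\dot W=2E+O(a\delta^2)\ge c\delta^2$. Hence

$$c\delta^2t\le C\delta\sup\Gamma\le C\delta(\Gamma_0+Ca\delta t).$$

So $H$ passes $K_0\delta$ within a time $C\Gamma_0/\delta$, and meanwhile $\Gamma\le2\Gamma_0$.

*High pressure.* Since $\Gamma\ge0$, the stage (14) lasts at most $C\Gamma_0/(a\delta)$. Since $\|u\|\le C(\delta+H)$, we also have $\int\|u\|\,dt\le C\Gamma_0/a$ up to its end. When $H$ reaches $H_s$, Lemma 3 gives $v=R+O(\eta)$. From then on

$$\dot\Gamma=a\|\alpha\|^2(aH-h_*)+O(a\eta).$$

For a large constant $C_2$, we thus have $\dot\Gamma\le-a\eta$ until $aH$ reaches $h_*-C_2\eta$. This must happen within a further time $C\Gamma_0/(a\eta)$, and it defines $t_*$. Single impulses are $O(\eta)$, so at this step $aH=h_*+O(\eta)$ and $v=F+O(\eta)$.

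These estimates and (5) give

$$t_*\le\frac{C\Gamma_0}{a\delta},\qquad gt_*\le C\eta^2,\qquad\int_0^{t_*}\|u\|\,dt\le C\eta^2a.\tag{15}$$

The same bounds hold on every shorter part of the motion. Since $|\dot\theta_j|\le C\|u\|$, condition (6) cannot fail before $t_*+c\eta a$.

*No rebound.* Let $h$ be the further increase of $aH$ after the step that defines $t_*$. Over these later collisions, (8) and Lemma 1(ii) give $\sum p\,b_j\le C\eta^2$.

By (12), $b_j=a\vartheta_j\cdot[w]_j(R+aH\alpha)+O(a\eta)$. The first term has size and total variation $O(a)$. Summation by parts therefore lets us replace $dH_j$ by $dH$, at a cost $O(a\eta)$. We obtain

$$\sum p\,b_j=\tfrac12\|\alpha\|^2h^2+O(\eta h+\eta^2).$$

Thus $h=O(\eta)$. With (12) and $|H_j-H|\le C\eta$, this proves part (a).

*Opening shapes.* Here $A(\varphi(\tau))\ge c\tau$ on some interval $[0,\tau_1]$. Take $Z=\varphi(H)$, so that $b_j=a\vartheta_j\cdot[w]_j(Z)+O(a\|D\|+a\eta\|u\|)$. For $K_0\delta\le H\le\tau_1$, summation by parts with (8), (11) and Lemma 1(i) gives

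$$\tfrac12\delta^2\ge\sum p\,b_j\ge a\int_0^HA(\varphi)\,d\tau-Ca(K_0^{-1/2}+\eta^{1/4})H^2\ge caH^2,$$

provided $K_0$ is large. Hence $H$ takes no value between $C\delta/\sqrt a$ and $\tau_1$. Its steps are $O(\eta)$, so it cannot jump across this range. It stays below $C\delta/\sqrt a$, which proves part (b). ∎

*The crack.* As $F$ is a projection of $U$, the number

$$\chi=\langle F,U\rangle=\|F\|^2<1$$

is the fraction of both the vertical momentum and the kinetic energy that the arch keeps.

By (15), up to time $t_*+c\eta a$ its spheres move only $O(\eta a)$ relative to free fall. Theorem 1(a) therefore also holds for a chain inside a pile of any size, provided all other clearances exceed $C\eta a$ and the other velocities are within $O(\delta)$ of free fall.

After the event, the energy bound limits the speed of the chain's center of mass to $\sqrt\chi+C\eta+g(t-t_*)$. Freely falling material below thus draws away from it at a rate of at least $1-\sqrt\chi-O(\eta)$, until another particle hits the chain.

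### C. Rotational Order and Parity

By uniqueness, the solution of (3) has only vertical components $w_i,\Omega_i$. We now treat these as scalars, and write $\vartheta_j$ for the vertical component of the shape. A negative $\vartheta_j$ means that the chain rises to the right. Note that

$$A=\sum_ik_iw_i,\qquad k_i=\vartheta_{i-1}-\vartheta_i,$$

and that every sequence $k_i$ with zero sum comes from a shape.

Let $(-1)^{j+1}Q_j$ be the accumulated friction impulse on body $j+1$ at contact $j$, and put $\tilde\sigma_j=(-1)^j\sigma_j$. The flow (3) becomes

$$m_i(w_i-1)=(-1)^i(Q_{i-1}+Q_i),\qquad qm_i\Omega_i=(-1)^{i+1}(Q_{i-1}-Q_i),\tag{16}$$

$$\tilde\sigma_j=\delta_{j0}-(-1)^n\delta_{jn}-\frac{7Q_j-3Q_{j-1}}{2m_j}-\frac{7Q_j-3Q_{j+1}}{2m_{j+1}},\qquad Q_j'\in\mu_j\,{\rm Sign}\,\tilde\sigma_j.\tag{17}$$

Here ${\rm Sign}\,0=[-1,1]$, and terms containing a wall mass are absent.

**Theorem 2.** *(a) Let $m_i=m_{n+1-i}$ and $\mu\ge\frac37\mu_w$. A shape is closing if and only if $A(R)<0$, and opening if and only if $A(R)>0$.*

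*(b) Let $n$ be odd, with arbitrary masses and friction coefficients. Every zigzag with $(-1)^j\vartheta_j>0$ for $0<j<n$ is closing.*

*Proof.* (a) Let $Q_j$ be the impulses that take $U$ to $R$. By symmetry both walls supply the same upward impulse, and $2Q_0=1-\|R\|^2>0$. At an inner contact, $\tilde\sigma_j=0$ implies $|Q_j|\le\frac37\max(|Q_{j-1}|,|Q_{j+1}|)$. Hence $|Q_j|\le\frac37Q_0$ there.

Now let all impulses grow in proportion, with $Q_0$ growing at rate $\mu_w$. The inner contacts stick and stay within the Coulomb bound, and the wall slips decrease linearly to zero. This solves (3). So $\varphi$ runs along the straight segment from $U$ to $R$, and the claim follows from $A(U)=0$.

(b) Suppose that the minimum of $Q_j(\tau)$, over all $j$ and a bounded interval starting at $0$, were negative. Where it is attained, (17) gives $\tilde\sigma_j>0$, since for odd $n$ both source terms are nonnegative. Then $Q_j$ is strictly increasing there and was smaller just before, a contradiction.

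So all $Q_j\ge0$, and (17) at $j=0$ gives $Q_0\ge\min(\mu_w\tau,2m_1/7)$. For a zigzag, $(-1)^{i+1}k_i>0$. By (16),

$$A(\varphi)=-\sum_i\frac{|k_i|}{m_i}(Q_{i-1}+Q_i)\le-c\min(\tau,1).\qquad∎$$

Both parameter sets of Ref. [2] satisfy $\mu\ge\frac37\mu_w$.

We turn to the spins in the state $R$, which is reached when the wall particles stick. Put $\tilde\Omega_i=(-1)^{i+1}\Omega_i$. At inner contacts, (16) and $\tilde\sigma_j=0$ give $Q_j=\frac3{10}m_j^*(\tilde\Omega_j-\tilde\Omega_{j+1})$. Therefore, for $1<i<n$,

$$\tfrac43m_i\tilde\Omega_i=m^*_{i-1}(\tilde\Omega_{i-1}-\tilde\Omega_i)+m_i^*(\tilde\Omega_{i+1}-\tilde\Omega_i).$$

This excludes a positive inner maximum and a negative inner minimum of $\tilde\Omega$. For any masses, then, the spins alternate with at most one defect, and their size decreases away from the walls to a single minimum.

For equal masses the profile is explicit. A rolling state is fixed by the velocities $f_j$ of its contact points, with $f_0=f_n=0$, through $w_i=(f_i+f_{i-1})/2$ and $\Omega_i=(f_i-f_{i-1})/2$. Minimizing $\|Y-U\|$ gives $3f_{j-1}+14f_j+3f_{j+1}=20$. The solution is

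$$f_j=1-\frac{(-\rho)^j+(-\rho)^{n-j}}{1+(-\rho)^n},\qquad\rho=\frac{7-2\sqrt{10}}3\approx0.225,$$

$$\Omega_i=\frac{1+\rho}{2}\;\frac{(-\rho)^{i-1}-(-\rho)^{n-i}}{1+(-\rho)^n}.\tag{18}$$

This is an alternating, decreasing profile of the kind reported in Ref. [2]. Inserting $f_j$ in $A$, the criterion $A(R)<0$ becomes

$$\sum_{j=1}^{n-1}(-\rho)^{j-1}(\vartheta_j-\vartheta_{n-j})<0.\tag{19}$$

The largest weight falls on the link next to each wall, and it favors an arch if the chain rises away from that wall.

The final state $F$ can be ordered over the whole width, or it can vanish.

**Theorem 3.** *(a) If $n$ is even, then $\chi\ge5/7$ for every closing shape and all masses. Equality holds only for the final state*

$$w_i=\tfrac57,\qquad\Omega_i=\tfrac57(-1)^{i+1}.$$

*For $n\ge4$, under the assumptions of Theorem 2(a), some closing shape attains it.*

*(b) If $n\ge3$ is odd, then for all masses and all $\mu,\mu_w>0$ the planar shape*

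$$\vartheta_j=m_1+\dots+m_j-\tfrac12\big(1-(-1)^j\big)\tag{20}$$

*is closing and has $F=0$.*

*Proof.* (a) For even $n$, the state $B$ with $w_i=1$ and $\Omega_i=(-1)^{i+1}$ is rolling, and $A(B)=0$ for every shape. The projection of $U$ on $B$ is $B/(1+q)=\frac57B$, with squared norm $\frac57$. Since $F$ is the projection on a space containing $B$, the bound and the case of equality follow.

Put $G=R-\frac57B$, which is orthogonal to $B$. For $n\ge4$ it is nonzero, since its product with the rolling state $f_j=2\delta_{j2}$ is $\frac47(m_2+m_3)$. A rolling state is determined by its $w_i$. So on rolling states we may write $-\langle G,Y\rangle=\sum k_iw_i$, and taking $Y=B$ shows that $\sum k_i=0$.

The corresponding planar shape has $\alpha=-G$ and $A(R)=-\|G\|^2<0$. It is closing by Theorem 2(a), and (4) gives $F=\frac57B$.

(b) The total mass is $1$, so (20) is a zigzag, and it is closing by Theorem 2(b). It has $k_i=(-1)^{i+1}-m_i$. On rolling states the sum $\sum(-1)^iw_i$ telescopes to zero, so $A=-\langle U,\cdot\,\rangle$ there. Hence $\alpha=-R$, $h_*=1$ and $F=0$. ∎

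The simplest case of (20) is a shallow symmetric roof of three equal spheres. It comes to rest, up to $O(\eta)$, between plane parallel walls. With mass $m$ per sphere, slope $\theta$ and speed of fall $V$, each wall receives a normal impulse close to $2mV/\theta$. Four equal spheres with shape $(\vartheta_1,\vartheta_2,\vartheta_3)=(-1,0,1)$ and $\mu\ge\frac37\mu_w$ instead roll on at $5V/7$.

## IV. SUMMARY AND CONCLUSION

We have derived, for shallow chains, the sequence of events that Ref. [2] inferred from simulation. In a closing chain, wall friction turns a weak fluctuation into further compression, until all contacts roll and the spins alternate. A much larger impulse, inversely proportional to the slope, then stops the compression. The arch is left slower than the material below it.

The outcome is the orthogonal projection (4), also for unequal spheres and in three dimensions. Friction and restitution help decide which chains become arches, but to leading order they do not affect the final state. Parity does: an even chain can always escape as a bearing, while an odd chain can lose all its momentum. Such an arrest need not be a permanent clog, since a rolling arch has floppy modes [8].

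The results are asymptotic in the slope, and the constants depend on $n$ and on the materials. The chain must also be tighter than its surroundings. We have not treated a crystal in which all gaps are comparable, as in Ref. [2], or the frequency with which closing chains form in a pile. The criterion (19), the profile (18) and the parity law can be tested on a single chain.
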